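\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\operatorname{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Nonparametric inference for the jumps of discretely sampled processes with unknown stochastic volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum of a pure jump L\'evy process and a continuous It\^o process is observed with a fixed time step. The drift and the volatility are bounded, but otherwise arbitrary. We determine when, and how accurately, the L\'evy measure can be recovered. If the L\'evy density has a regular right tail $e^{-Q(z)},$ then it is identified on the positive half-line if and only if $\int^\infty Q(z)z^{-3}dz=\infty.$ Thus Gaussian jumps are identified under any bounded stochastic volatility, while exponential jumps cease to be identified under arbitrarily small fluctuations of it. The same integral gives the minimax risk. For densities of smoothness $\beta$ and tails of order at most $e^{-Q},$ the optimal mean square error at a point is of order $T_n^{-2\beta},$ where $T_n=1+\int_1^\infty\min\{Q(z),\log\log n\}z^{-3}dz.$
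\end{abstract}

\section{Introduction}

Processes with jumps are standard models in finance, insurance and queueing, see e.g.\ \cite{tankov}. The sizes and the frequency of the jumps are described by the L\'evy measure. If a process is recorded at times $\Delta,2\Delta,\ldots,n\Delta$ with $\Delta$ fixed, which is called low frequency sampling, individual jumps cannot be seen. For a L\'evy process one can still recover the L\'evy measure from the characteristic function of the increments. The resulting theory covers optimal rates, adaptation and limit theorems, see e.g.\ \cite{chen}, \cite{coca}, \cite{kappus}, \cite{neumann}, \cite{nickl} and \cite{trabs}. Our starting point is the paper \cite{gug} by Gugushvili. There the process is the sum of a drift $\gamma t,$ a Brownian term $\sigma W_t$ and a compound Poisson process, with unknown constants $|\gamma|\leq\Gamma$ and $0\leq\sigma\leq\Sigma.$ A L\'evy density of smoothness $\beta$ is estimated at a point with mean square error of order $(\log n)^{-\beta}.$

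All these results depend on $\gamma$ and $\sigma$ being constant, an assumption that financial data do not support. When $\Delta\to0$ this matters little, since a large increment then reveals a jump whatever the volatility does, see \cite{asj} and \cite{uelt}. At low frequency both jumps and a varying volatility make the increments non-Gaussian, and it is not clear that the two can be told apart. The available results impose a specific structure, such as affine dynamics \cite{bel1}, an independent random clock \cite{bel2}, \cite{beltrabs}, or the Markov property \cite{as}, \cite{koskela}. Even in the Markov setting of \cite{koskela}, consistency is proved only up to parameters that the data cannot distinguish.

We impose no such structure. On a filtered probability space let $W$ be a Brownian motion and $J$ a L\'evy process with triplet $(0,0,\nu),$ both relative to the filtration $(\F_t).$ Triplets always refer to the truncation $z1_{[|z|\leq1]}.$ Let
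\begin{equation}\label{model}
X_t=\int_0^t\gamma_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,
\end{equation}
where $\gamma$ and $\sigma$ obey the same bounds as in \cite{gug}, but are now arbitrary predictable processes. They may depend on time, on the past of $W$ and $J,$ and on hidden factors. No stationarity or mixing is assumed. We take $\Delta=1,$ so that the data are the increments $Z_j=X_j-X_{j-1},$ $j=1,\ldots,n.$

Suppose for the moment that for large $z$ the measure $\nu$ has a density $e^{-Q(z)}$ with $Q(z)/z$ nondecreasing. We show that the observations determine $\nu$ on $(0,\infty)$ if and only if
\begin{equation}\label{test}
\int^\infty\frac{Q(z)}{z^3}\,dz=\infty.
\end{equation}
The behaviour of the largest jumps therefore decides whether the jumps of ordinary size can be recovered. We also show that if $Q$ is truncated at $\log\log n,$ the integral in \eqref{test} gives the exact order of the minimax risk, for every such $Q.$ As far as we know, neither identifiability nor rates of convergence have been obtained before for the model \eqref{model} at low frequency.

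Our estimator uses real exponential moments in place of the characteristic function. For $\Re w\geq0$ put
\[
\Psi_\nu(w)=\int\bigl(e^{wz}-1-wz1_{[|z|\leq1]}\bigr)\nu(dz).
\]
Lemma \ref{lem-mom} below shows that for $\theta\geq0$
\begin{equation}\label{mom}
-\Gamma\theta\leq\log\ex[e^{\theta Z_j}|\F_{j-1}]-\Psi_\nu(\theta)\leq\Gamma\theta+\Sigma^2\theta^2/2,
\end{equation}
whenever $\Psi_\nu(\theta)$ is finite. Hence the statistic
\[
\hat\Psi(\theta)=\log\Bigl(\frac1n\sum_{j=1}^ne^{\theta Z_j}\Bigr)
\]
estimates $\Psi_\nu(\theta)$ with an error of order $\theta^2.$ This error does not vanish as $n\to\infty.$ For large $\theta,$ however, it is small compared with the contribution $e^{\theta z}$ of the jumps of any size $z>0.$ Given a class $\mathcal N$ of L\'evy measures and a number $\theta_n,$ we therefore choose $\hat\nu\in\mathcal N$ that minimises
\begin{equation}\label{mindist}
\sup_{1\leq\theta\leq\theta_n}\theta^{-2}|\Psi_{\hat\nu}(\theta)-\hat\Psi(\theta)|
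\end{equation}
up to an additive error of one. Since $C[1,\theta_n]$ is separable, the choice can be made within a countable subset of $\mathcal N,$ and hence measurably. We then smooth $\hat\nu$ around the point $x>0$ of interest:
\begin{equation}\label{est}
\begin{split}
\hat\rho(x)&=\int\bigl(\varphi(z)-\varphi(0)-z\varphi'(0)1_{[|z|\leq1]}\bigr)\hat\nu(dz),\\
\varphi(z)&=UK(U(z-x))\,e^{-U(z-x)^2}.
\end{split}
\end{equation}
Here $K$ is a kernel and $1/U$ is a bandwidth.

Several ideas in the proofs have antecedents. The tail of an infinitely divisible law is known to determine the largest possible jump, see Theorem 26.1 in \cite{sato}. For measures of bounded support, uniqueness from mere boundedness of exponential moments goes back to Phragm\'en and to the theorem on bounded moments in \cite{mik}. Phragm\'en--Lindel\"of arguments are central to the decomposition theory of \cite{linnik}, and growth conditions on Laplace transforms give identifiability in the deconvolution problem of \cite{gassiat}. Our two tail conditions are modelled on those of Carleman and Krein in the moment problem, see \cite{akh} and \cite{koosis}. Choosing coefficients to reproduce given marginal laws is the mimicking idea of \cite{gyongy}, adapted to jumps in \cite{fgy}. The saddle point analysis of such coefficients appears in \cite{dfg}.

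Section \ref{results} contains the conditions, the theorems and a discussion. All proofs are in Section \ref{proofs}.

\section{Results}\label{results}

The results are stated for positive jumps. For negative jumps one applies them to $-X.$

\begin{cnd}\label{c-coef}
The processes $\gamma$ and $\sigma$ are predictable, and $|\gamma_t|\leq\Gamma$ and $0\leq\sigma_t\leq\Sigma$ for constants $\Gamma,\Sigma>0.$
\end{cnd}

Let $\mathcal P(\nu)$ be the set of laws of $(Z_j)_{j\geq1}$ that arise from \eqref{model} when the L\'evy measure is $\nu$ and Condition \ref{c-coef} holds for some $\Gamma$ and $\Sigma.$ We say that $\nu$ is \emph{identified on} $(0,\infty)$ if $\mathcal P(\nu)\cap\mathcal P(\nu')=\emptyset$ for every L\'evy measure $\nu'$ that differs from $\nu$ on $(0,\infty).$ Put
\[
M_\nu(s)=e^s+\int_{(1,\infty)}e^{sz}\nu(dz),\qquad s\geq0.
\]

\begin{cnd}\label{c-carleman}
The function $M_\nu$ is finite, and
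\[
\int_1^\infty\frac{s}{\log M_\nu(s)}\,ds=\infty.
\]
\end{cnd}

This holds if the jumps are bounded above. It also holds if they have a Gaussian tail, as in Merton's model \cite{merton}, for then $\log M_\nu(s)=O(s^2).$ Small jumps and negative jumps are not restricted, and $\nu$ need not have a density.

\begin{thm}\label{thm-id}
Let $\nu$ satisfy Condition \ref{c-carleman}, and let $\nu'$ be any L\'evy measure that differs from $\nu$ on $(0,\infty).$ Then any two laws $P\in\mathcal P(\nu)$ and $P'\in\mathcal P(\nu')$ are mutually singular, and the distributions of $Z_1$ under $P$ and $P'$ are different.
\end{thm}

Nothing is assumed about the competitor $\nu',$ and the bounds $\Gamma$ and $\Sigma$ need not be known. The theorem carries over to $\R^d$ if $M_\nu$ is defined with $\int_{|z|>1}e^{s|z|}\nu(dz).$ Indeed, if it does not separate $\nu$ from $\nu'$ along any one-dimensional projection, then $|z|^2\nu(dz)$ and $|z|^2\nu'(dz)$ have finite exponential moments and equal moments, so that $\nu=\nu'.$

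The next condition goes in the opposite direction.

\begin{cnd}\label{c-krein}
For some $z_1>0,$ the density $\rho$ of the absolutely continuous part of $\nu$ satisfies
\[
\int_{z_1}^\infty\frac{\log^+(1/\rho(z))}{z^3}\,dz<\infty.
\]
\end{cnd}

This holds, with every $z_1>0,$ for double exponential, variance gamma, normal inverse Gaussian, tempered stable and stable jumps, provided positive jumps are present. It also holds for much lighter tails, such as $\rho(z)=\exp(-z^2/\log^2z)$ for large $z.$

\begin{thm}\label{thm-nonid}
Let $\nu$ satisfy Condition \ref{c-krein}, let $\gamma\in\R$ and $\sigma,\eta>0$ be constants, and fix an open subinterval of $(z_1,\infty).$ There exist a L\'evy measure $\nu'$ that differs from $\nu$ on this interval, and a process $X$ of the form \eqref{model} with L\'evy measure $\nu'$ and
\[
|\gamma_t-\gamma|+|\sigma_t-\sigma|\leq\eta,
\]
such that at integer times $X$ has exactly the same law as the L\'evy process with triplet $(\gamma,\sigma^2,\nu).$ Either one of the processes $(\gamma_t)$ and $(\sigma_t)$ may be required to be constant.
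\end{thm}

For most of the jump models used in practice, the identifiability on which low frequency inference rests is thus destroyed by an arbitrarily small fluctuation of the volatility. For regular tails the two theorems leave no gap.

\begin{cor}\label{cor}
Suppose that on some half-line $[z_1,\infty)$ the measure $\nu$ has a density $e^{-Q(z)},$ where $Q\geq0$ and $Q(z)/z$ is nondecreasing. Then $\nu$ is identified on $(0,\infty)$ if and only if \eqref{test} holds.
\end{cor}

We turn to rates of convergence. The unit of length is arbitrary, and we choose it so that the point of interest satisfies $0<x<1.$

\begin{cnd}\label{c-tail}
Let $\Lambda>0,$ and let $Q:[1,\infty)\to[0,\infty]$ be such that $Q(z)/z$ is nondecreasing. The L\'evy measure belongs to the class
\[
\mathcal N=\Bigl\{\nu:\int(1\wedge z^2)\nu(dz)\leq\Lambda,\ \ \nu((z,\infty))\leq\Lambda e^{-Q(z)}\text{ for all }z\geq1\Bigr\}.
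\]
\end{cnd}

The value $Q=\infty$ is allowed in order to cover jumps that are bounded above.

\begin{cnd}\label{c-smooth}
Let $\beta,L>0,$ and let $\mathcal U\subset(0,1)$ be a compact interval with $x$ in its interior. On $\mathcal U$ the measure $\nu$ has a density $\rho$ whose H\"older norm of order $\beta$ is at most $L.$
\end{cnd}

The H\"older norm includes the supremum norms of the derivatives of all orders less than $\beta.$ For large $n$ define
\begin{equation}\label{Tn}
\ell_n=\log\log n,\qquad T_n=1+\int_1^\infty\frac{\min\{Q(z),\ell_n\}}{z^3}\,dz,
\end{equation}
and put $z_n=\inf\{z\geq1:Q(z)\geq\ell_n\}$ and $S_n=\ell_n/z_n.$

\begin{cnd}\label{c-tune}
The kernel $K$ is real, and its Fourier transform is smooth, supported in $[-1,1]$ and equal to one near the origin. Furthermore, $\theta_n=S_n/8$ and $U=xT_n/(64C_0),$ where $C_0$ is the absolute constant of Lemma \ref{lem-pl}.
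\end{cnd}

With these choices $\hat\rho(x)$ does not depend on $\beta,L,\Gamma$ or $\Sigma.$ Let $\mathcal T$ be the collection of all models \eqref{model} that satisfy Conditions \ref{c-coef}, \ref{c-tail} and \ref{c-smooth} with given parameters. The symbols $\lesssim$ and $\gtrsim$ denote inequalities that hold for all large $n$ up to constants independent of $n$ and of the model in $\mathcal T.$

\begin{thm}\label{thm-upper}
Assume \eqref{test} and Condition \ref{c-tune}. Then the estimator \eqref{est} satisfies
\[
\sup_{\mathcal T}\ex[(\hat\rho(x)-\rho(x))^2]\lesssim T_n^{-2\beta}.
\]
\end{thm}

If \eqref{test} fails, then $T_n$ is bounded and the same bound holds for the estimator that is identically zero. In both cases the rate is optimal.

\begin{thm}\label{thm-lower}
For every $Q$ as in Condition \ref{c-tail},
\[
\inf_{\tilde\rho_n}\sup_{\mathcal T}\ex[(\tilde\rho_n(x)-\rho(x))^2]\gtrsim T_n^{-2\beta},
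\]
where $\tilde\rho_n(x)$ ranges over all measurable functions of $Z_1,\ldots,Z_n.$
\end{thm}

The lower bound holds however small $\Gamma>0$ is, and its proof varies the drift only. Evaluating \eqref{Tn} gives the following minimax mean square errors.
\begin{center}
\begin{tabular}{ll}
\hline
Tail of the positive jumps & Order of the minimax risk\\
\hline
bounded & $(\log\log n)^{-2\beta}$\\
$\exp(-z^p),$ $p>2$ & $(\log\log n)^{-2\beta(1-2/p)}$\\
$\exp(-z^2)$ & $(\log\log\log n)^{-2\beta}$\\
$\exp(-z^p),$ $1\leq p<2,$ or unrestricted & $1$\\
\hline
\end{tabular}
\end{center}

These rates should be compared with the rate $(\log n)^{-\beta}$ of \cite{gug}. The additional logarithm arises as follows. A sample of size $n$ gives access to $\ex[e^{\theta Z_j}]$ only as long as $\Psi_\nu(\theta)$ is at most of order $\log n,$ and $\Psi_\nu$ itself grows at least exponentially. So even where the L\'evy density is identified, no method can estimate it accurately over $\mathcal T$ from a sample of realistic size. Any better guarantee must come from further assumptions or from a finer sampling grid.

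We close with two remarks on scope. First, the jumps in \eqref{model} form a L\'evy process and the volatility is bounded. Stochastic jump intensities and models of Heston type are not covered. Second, the coefficients constructed for Theorems \ref{thm-nonid} and \ref{thm-lower} start afresh at each sampling time, like an intraday pattern in daily data. The two theorems make no claim about smaller models, such as time-homogeneous Markov ones. Theorems \ref{thm-id} and \ref{thm-upper} apply to every submodel.

\section{Proofs}\label{proofs}

The letters $c$ and $C$ denote positive constants that may change from line to line. Splitting the integral that defines $\Psi_\nu$ at $|z|=1$ gives, for $s=\Re w\geq0,$
\begin{equation}\label{basic}
|\Psi_\nu(w)|\leq C|1+w|^2M_\nu(s),\qquad\Psi_\nu(s)\geq\int_{(1,\infty)}e^{sz}\nu(dz)-\nu(\{|z|>1\}),
\end{equation}
where $C$ depends only on a bound for $\int(1\wedge z^2)\nu(dz).$ If $M_\nu$ is finite, then $\Psi_\nu$ is analytic in the right half-plane and continuous on its closure.

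Theorems \ref{thm-id} and \ref{thm-upper} rest on the following two lemmas.

\begin{lem}\label{lem-mom}
Assume Condition \ref{c-coef} and let $Y_j=Z_j-(J_j-J_{j-1}).$ For $\theta\geq0,$
\begin{equation}\label{cond}
e^{-\Gamma\theta}\leq\ex[e^{\theta Y_j}|\F_{j-1},J]\leq e^{\Gamma\theta+\Sigma^2\theta^2/2}.
\end{equation}
Consequently \eqref{mom} holds if $\Psi_\nu(\theta)<\infty,$ and $\ex[e^{\theta Z_j}]=\infty$ otherwise.
\end{lem}

\begin{proof}
The pair $(W,J)$ has deterministic characteristics. By Theorem II.4.15 in \cite{js} it is a L\'evy process relative to $(\F_t),$ with independent components. Hence $W$ remains a Brownian motion when the whole path of $J$ is added to $\F_0.$ The lower bound in \eqref{cond} is now Jensen's inequality. The upper bound holds because $\exp(\theta\int\sigma\,dW-\frac12\theta^2\int\sigma^2dt)$ is a martingale. It remains to multiply by $e^{\theta(J_j-J_{j-1})},$ which is independent of $\F_{j-1}$ and has expectation $e^{\Psi_\nu(\theta)}\in(0,\infty],$ see Theorem 25.17 in \cite{sato}.
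\end{proof}

The second lemma is a quantitative Phragm\'en--Lindel\"of theorem. Its proof uses the classical idea of Carleman and Ahlfors that narrowing an angle forces faster growth.

\begin{lem}\label{lem-pl}
Let $F$ be analytic for $\Re w>0$ and continuous for $\Re w\geq0.$ Let $y:[0,S]\to[1,\infty)$ be nondecreasing, and put $I=\int_0^Sds/y(s).$ Suppose that $|F|\leq1$ on the imaginary axis and on $[0,S],$ and that
\[
|F(s+iu)|\leq e^{sy(s)},\qquad0\leq s\leq S,\ u\in\R.
\]
Then, with an absolute constant $C_0\geq2,$
\[
|F(s+iu)|\leq\exp(C_0s|u|/I)\qquad\text{for }s\geq0,\ |s+iu|<I/C_0.
\]
\end{lem}

\begin{proof}
By symmetry it is enough to work in the first quadrant, where we write $w=s+iu.$ The function $h=\log^+|F|$ is continuous and subharmonic, and $su$ is harmonic. For $0<r\leq S/2$ define
\[
A(r)=\sup\Bigl\{\frac{h(w)}{su}:s,u>0,\ |w|\leq r\Bigr\},\qquad t(r)=\frac{rA(r)}{200}.
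\]
Let $\lambda(t)$ be the length of the interval $\{s\in[0,S]:y(s)\leq t\}.$

\emph{Step 1: a first bound.} On the boundary of the quarter disc of radius $2r,$ the function $h$ vanishes on the straight sides and is at most $2ry(2r)$ on the arc. With $\xi=w^2/(4r^2),$ the harmonic measure of the arc is $\frac2\pi\arctan(2\Im\xi/(1-|\xi|^2)).$ For $|w|\leq r$ this is at most $su/r^2.$ Hence $rA(r)\leq2y(2r).$ In particular $t(r)<y(2r),$ and so $\lambda(t(r))\leq2r.$

\emph{Step 2: a gain between two scales.} Let $R\leq S/2,$ $r=e^{-2}R$ and $\delta=\lambda(t(R))/(4R),$ so that $\delta\leq1/2.$ We claim that
\begin{equation}\label{gain}
A(r)\leq(1-c_1\delta)A(R),\qquad c_1=e^{-8}/16.
\end{equation}
We may assume $\delta>0.$ Write $A=A(R)$ and $\alpha=\arg w.$ The function $V=Asu-h$ is superharmonic, and it is nonnegative for $|w|\leq R.$

Suppose that $e^{-4}R\leq|w|\leq R$ and $\alpha\geq\pi/2-\delta.$ Then $s\leq R\delta<\lambda(t(R))$ and $u\geq R/100.$ Therefore $h(w)\leq sy(s)\leq st(R)\leq Asu/2,$ that is,
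\begin{equation}\label{wedge}
V(w)\geq Asu/2.
\end{equation}
On the ray $\alpha=\pi/2-\delta$ this gives $V\geq A|w|^2\sin(2\delta)/4\geq4c_1A\delta R^2.$

On the region $e^{-2}r\leq|w|\leq e^2r,$ $0\leq\alpha\leq\pi/2-\delta,$ consider the harmonic function
\[
B(w)=\alpha-\frac14\Bigl(\frac{|w|}r+\frac r{|w|}\Bigr)\sin\alpha.
\]
It vanishes for $\alpha=0$ and is at most $2.$ It is nonpositive on both arcs, because $\cosh2>\pi$ and $\sin\alpha\geq2\alpha/\pi.$ By the minimum principle, $V\geq2c_1A\delta R^2B$ on the region. For $|w|=r$ we have $B\geq\alpha/2\geq su/(2r^2),$ and so $V\geq c_1\delta Asu.$ By \eqref{wedge} the last inequality also holds on the rest of the arc $|w|=r.$ Thus $h\leq(1-c_1\delta)Asu$ on the boundary of the quarter disc of radius $r,$ and hence inside it. This proves \eqref{gain}.

\emph{Step 3: summation over the scales.} Suppose that $A(r)>0.$ With $R$ and $\delta$ as in Step 2, inequality \eqref{gain} gives
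\[
\int_{t(r)}^{t(R)}\frac{\lambda(t)}{t^2}\,dt\leq\frac{\lambda(t(R))}{t(r)}=\frac{800e^2\delta}{A(r)}\leq C_0\Bigl(\frac1{A(r)}-\frac1{A(R)}\Bigr),
\]
where $C_0=800e^2/c_1.$ Now take any $r\leq S/2$ with $A(r)>0,$ and apply this to the consecutive radii $r,e^2r,e^4r,\ldots$ that do not exceed $S/2.$ For the last of them, say $r_*,$ we have $\int_{t(r_*)}^\infty\lambda(t)t^{-2}dt\leq S/t(r_*)\leq C_0/A(r_*).$ Adding these inequalities and using Fubini's theorem, we obtain
\[
\frac{C_0}{A(r)}\geq\int_{t(r)}^\infty\frac{\lambda(t)}{t^2}\,dt=\int_0^S\frac{ds}{\max\{y(s),t(r)\}}\geq\frac I{\max\{1,t(r)\}}.
\]
Let $r<I/C_0.$ Then $r\leq S/2,$ since $I\leq S.$ If $t(r)>1,$ the display gives $I\leq C_0r/200,$ which is false. So $t(r)\leq1,$ and $A(r)\leq C_0/I.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-id}]
Suppose that $P$ and $P'$ are not singular, or that they give $Z_1$ the same law. We shall prove that $\nu=\nu'$ on $(0,\infty).$ Take $\Gamma$ and $\Sigma$ valid for both models. We first show that $M_{\nu'}$ is finite and
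\begin{equation}\label{close}
|\Psi_\nu(\theta)-\Psi_{\nu'}(\theta)|\leq2\Gamma\theta+\Sigma^2\theta^2/2,\qquad\theta\geq0.
\end{equation}
If the laws of $Z_1$ agree, this is immediate from Lemma \ref{lem-mom}.

Suppose instead that $P$ and $P'$ are not singular, and fix $\theta.$ In the first model the martingale differences $e^{\theta Z_j}-\ex[e^{\theta Z_j}|\F_{j-1}]$ have bounded variances, so their averages tend to zero almost surely. Hence $P$-almost surely all limit points of $\hat\Psi(\theta)-\Psi_\nu(\theta)$ lie between the two bounds in \eqref{mom}. In the second model apply the same argument with the increments of $J$ truncated from above at $N,$ use \eqref{cond}, and let $N\to\infty.$ This gives $\liminf_n\hat\Psi(\theta)\geq\Psi_{\nu'}(\theta)-\Gamma\theta$ $P'$-almost surely. An event of full $P$-measure meets every event of full $P'$-measure, so $\Psi_{\nu'}(\theta)<\infty.$ As $\theta$ is arbitrary, the two-sided statement on limit points holds under $P'$ as well, and \eqref{close} follows.

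By \eqref{basic} and \eqref{close}, $M_{\nu'}(s)\leq C(1+s)^2M_\nu(s)\leq CM_\nu(s)^2.$ For a large enough $C,$ the function
\[
F(w)=\frac{\Psi_\nu(w)-\Psi_{\nu'}(w)}{C(1+w)^2}
\]
therefore satisfies the assumptions of Lemma \ref{lem-pl} for every $S,$ with $y(s)=2s^{-1}\log(M_\nu(s)/M_\nu(0)).$ This $y$ is nondecreasing because $\log M_\nu$ is convex, and $y\geq2$ because $M_\nu(s)\geq e^sM_\nu(0).$ By Condition \ref{c-carleman}, $I\to\infty$ as $S\to\infty.$ Hence $|F|\leq1$ in the whole right half-plane.

The negative jumps contribute $O(1+|w|^2)$ to $\Psi_\nu$ and $\Psi_{\nu'}$ in that half-plane. So the entire function
\[
\int_{(0,\infty)}\bigl(e^{wz}-1-wz1_{[z\leq1]}\bigr)(\nu-\nu')(dz)
\]
is $O(1+|w|^2)$ there. In the left half-plane the same bound is immediate. By Liouville's theorem its third derivative vanishes. On the imaginary axis this derivative is the Fourier transform of the finite signed measure $z^31_{[z>0]}(\nu-\nu')(dz),$ which is therefore zero.
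\end{proof}

Theorems \ref{thm-nonid} and \ref{thm-lower} need three further lemmas. The first constructs perturbations of the L\'evy density whose exponential moments stay bounded.

\begin{lem}\label{lem-outer}
Let $z_0>0,$ and let $b\geq0$ be a measurable function on $(z_0,\infty)$ with
\begin{equation}\label{weight}
\int_{z_0}^\infty\frac{b(t)\,dt}{t^2\sqrt{t^2-z_0^2}}<\infty.
\end{equation}
There are real functions $m_0,m_1$ on $(z_0,\infty)$ with the following properties, in which the constants and the function $c(\cdot)$ do not depend on $b.$
\begin{enumerate}
\item[(i)] $|m_j(t)|\leq Ce^{-b(t)-t^{3/2}}.$
\item[(ii)] $|\int e^{wt}m_j(t)dt|\leq C$ whenever $|\Im w|\leq1.$
\item[(iii)] $|m_0(t)|+|m_1(t)|\geq c(t)e^{-b(t)}$ almost everywhere, where $c(\cdot)$ is continuous and strictly positive.
\item[(iv)] If $z_0<1$ and $b=0$ on $(z_0,1),$ then $m_j$ is smooth on $(z_0,1),$ and on each compact subinterval $|m_j^{(k)}|\leq C_k(1+\int b(t)t^{-3}dt)^k$ for all $k\geq0.$
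\end{enumerate}
\end{lem}

\begin{proof}
Let $\Omega=\{\Re z>0\}\setminus[z_0,\infty),$ and use principal branches. The function $\zeta(z)=z/\sqrt{z_0^2-z^2}$ maps $\Omega$ conformally onto the right half-plane. The boundary points $t\pm i0,$ $t>z_0,$ go to $\pm i\tau,$ where $\tau=t/\sqrt{t^2-z_0^2}\in(1,\infty).$ Regarding $t$ as a function of $\tau,$ put
\[
G(z)=\frac2\pi\int_1^\infty\frac{\zeta(z)\,b(t)}{\zeta(z)^2+\tau^2}\,d\tau=\frac2\pi\int_{z_0}^\infty\frac{z\sqrt{z_0^2-z^2}}{(t^2-z^2)\sqrt{t^2-z_0^2}}\,b(t)\,dt.
\]
By \eqref{weight}, $G$ is analytic in $\Omega.$ In the variable $\zeta,$ its real part is the Poisson integral of the function that equals $b(t)$ at $\pm i\tau$ and zero on $(-i,i).$ Hence $\Re G\geq0,$ and $\Re G(t+i0)=b(t)$ for almost every $t>z_0.$

Next let $E(z)=(z^2)^{3/8}(z_0^2-z^2)^{3/8}.$ The arguments of $z^2$ and $z_0^2-z^2$ have opposite signs, so $|\arg E|\leq3\pi/8.$ Since $3\cos(3\pi/8)>1,$ we get $|e^{-3E(z)}|\leq Ce^{-|z|^{3/2}}$ on $\Omega.$ Define
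\[
f_0=e^{-G-3E},\qquad f_1=\frac\zeta{1+\zeta}f_0,\qquad m_j(t)=\Im f_j(t+i0).
\]
The functions $f_j$ are analytic, with $|f_j(z)|\leq Ce^{-|z|^{3/2}}$ and $f_j(\bar z)=\overline{f_j(z)}.$ They have nontangential limits almost everywhere, and (i) follows if we set $m_j=0$ on the exceptional null set.

Apply Cauchy's theorem to $e^{wz}f_j(z)$ in the first and in the fourth quadrant. The decay of $f_j$ removes the arcs at infinity, and dominated convergence allows us to integrate along the boundary. When the two identities are subtracted, the integrals over $(0,z_0)$ cancel, and
\[
\int_{z_0}^\infty e^{wt}m_j(t)\,dt=\frac12\int_\R e^{iwy}f_j(iy)\,dy.
\]
For $|\Im w|\leq1$ the right-hand side is bounded by $C\int e^{|y|-|y|^{3/2}}dy,$ which proves (ii).

At $t+i0$ the factor $\zeta/(1+\zeta)$ has imaginary part $\tau/(1+\tau^2)>0.$ So $(m_0(t),m_1(t))$ is the image of $f_0(t+i0)$ under an invertible real linear map that depends continuously on $t.$ This gives (iii). In the setting of (iv), the second formula for $G$ shows that $G(t+i0)$ is smooth and purely imaginary for $z_0<t<1.$ On compact subintervals each of its derivatives is bounded by a constant times $\int b(t)t^{-3}dt.$ Now (iv) follows from the chain rule.
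\end{proof}

The next lemma turns a bound on exponential moments into a pointwise bound. Fix $z_0>0$ and a function $\rho_0\geq0$ with $\int\rho_0>0.$ Let $\rho_1$ be any function such that
\begin{equation}\label{rho1}
\rho_0(z)\leq\rho_1(z)\leq e^{-z^{3/2}}\text{ for }z\geq z_0,\qquad\rho_0(z)=\rho_1(z)=0\text{ for }z<z_0.
\end{equation}
For $v>0$ let $\kappa$ be the probability density with cumulant generating function
\[
H(\theta)=v\theta^2/2+\int(e^{\theta z}-1)\rho_1(z)\,dz.
\]
For $\theta_*\in(0,\infty]$ put
\[
D(\theta_*)=\{w:\Re w\leq\theta_*,\ |\Im w|\leq1\},\qquad\epsilon(\theta_*)=\exp\Bigl(-\frac12\int e^{\theta_*z}\rho_1(z)\,dz\Bigr),
\]
with $\epsilon(\infty)=0.$

\begin{lem}\label{lem-dom}
There are constants $\theta_0$ and $C,$ depending only on $z_0,\rho_0$ and $v,$ with the following property. Let $\theta_*\in[\theta_0,\infty].$ Let $g$ be a real function supported in $[0,\infty),$ such that $|g(z)|\leq e^{-z^{3/2}}$ and $|\int e^{wz}g(z)dz|\leq1$ on $D(\theta_*).$ Then $g*\kappa=h+r,$ where $|h|\leq C\kappa$ and $\|r\|_1\leq\epsilon(\theta_*).$
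\end{lem}

\begin{proof}
Every $\xi\in\R$ can be written uniquely as $\xi=H'(\theta).$ Put $G(w)=\int e^{wz}g(z)dz$ and $\psi_\theta(u)=\exp(H(\theta+iu)-H(\theta)-iu\xi).$ Fourier inversion of the exponentially tilted functions gives
\begin{equation}\label{ratio}
\frac{g*\kappa(\xi)}{\kappa(\xi)}=\frac{\int G(\theta+iu)\psi_\theta(u)\,du}{\int\psi_\theta(u)\,du}.
\end{equation}
We show that this ratio is bounded for $\theta\leq\theta_*.$ All estimates below are uniform in $\rho_1$ and $g.$

First let $\theta$ be large, and put $V=H''(\theta).$ By \eqref{rho1}, $ce^{z_0\theta}\leq V\leq e^{C\theta^3}.$ Likewise $|G(\theta+iu)|\leq e^{C\theta^3}$ for all $u.$ Since $\theta z\leq z^{3/2}/2$ for $z\geq4\theta^2,$ we have $\int z^3e^{\theta z}\rho_1(z)dz\leq4\theta^2V+C\leq6\theta^2V.$ Taylor's formula then yields
\[
|H(\theta+iu)-H(\theta)-iu\xi+Vu^2/2|\leq\theta^2V|u|^3.
\]
So $|\psi_\theta(u)|\leq e^{-Vu^2/4}$ for $|u|\leq1/(4\theta^2),$ and $\psi_\theta(u/\sqrt V)\to e^{-u^2/2}$ as $\theta\to\infty.$ On this range of $u$ we also have $|G(\theta+iu)|\leq1.$ The range therefore contributes $(1+o(1))\sqrt{2\pi/V}$ to the denominator in \eqref{ratio}, and $O(V^{-1/2})$ to the numerator.

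For the remaining $u$ we use $\int(1-\cos uz)\rho_0(z)dz\geq c\min\{u^2,1\},$ which follows from continuity, Fatou's lemma at zero and the Riemann--Lebesgue lemma. It gives
\[
|\psi_\theta(u)|\leq\exp(-vu^2/2-c\theta^{-4}e^{z_0\theta}),\qquad|u|\geq1/(4\theta^2).
\]
These $u$ contribute $o(V^{-1/2})$ to both integrals. Hence \eqref{ratio} is bounded for $\theta_0\leq\theta\leq\theta_*,$ if $\theta_0$ is large enough.

Now let $\theta\leq\theta_0.$ The numerator is bounded, since $|G(\theta+iu)|\leq C$ and $|\psi_\theta(u)|\leq e^{-vu^2/2}.$ The denominator equals $\sqrt{2\pi/v}\,\ex[e^{-Y^2/(2v)}],$ where $Y$ is a centred compound Poisson variable with variance $\int z^2e^{\theta z}\rho_1(z)dz\leq C.$ By Jensen's inequality it is bounded below.

If $\theta_*=\infty,$ take $r=0.$ Otherwise let $r$ be the restriction of $g*\kappa$ to $(H'(\theta_*),\infty).$ Then
\[
\|r\|_1\leq e^{H(\theta_*)-\theta_*H'(\theta_*)}\int e^{\theta_*z}|g(z)|\,dz\leq\exp\Bigl(C\theta_*^3-\int e^{\theta_*z}\rho_1(z)\,dz\Bigr),
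\]
because $\theta H'(\theta)-H(\theta)\geq\int(\theta z-1)e^{\theta z}\rho_1(z)dz$ and we may assume $\theta_0z_0\geq2.$ The integral in the exponent is at least $ce^{z_0\theta_*}.$ So $\|r\|_1\leq\epsilon(\theta_*)$ if $\theta_0$ is large enough.
\end{proof}

The third lemma absorbs a perturbation of the jumps into the drift or into the volatility.

\begin{lem}\label{lem-mimic}
Assume \eqref{rho1}, let $\sigma>0,$ and take $v=\sigma^2/2$ and $\theta_*\in[\theta_0,\infty].$ Let $m$ be a real function with $|m|\leq\rho_1$ and $|\int e^{wz}m(z)dz|\leq1$ on $D(\theta_*).$ Let $\nu$ have a density between $4\rho_1$ and $6\rho_1.$ There are $\varepsilon_0\in(0,1]$ and $C,$ depending only on $z_0,\rho_0$ and $\sigma,$ such that the following holds for $0<\varepsilon\leq\varepsilon_0.$ Let $\mu$ be the infinitely divisible law with triplet $(0,\sigma^2,\nu+\varepsilon m\,dz).$
\begin{enumerate}
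\item[(a)] There is a process \eqref{model} with L\'evy measure $\nu,$ $\sigma_t=\sigma$ and $|\gamma_t|\leq C\varepsilon,$ whose increments $Z_j$ are i.i.d.\ with a law within $\epsilon(\theta_*)$ of $\mu$ in total variation.
\item[(b)] If $\theta_*=\infty,$ there is a process \eqref{model} with L\'evy measure $\nu,$ constant drift and $|\gamma_t|+|\sigma_t-\sigma|\leq C\varepsilon,$ whose increments $Z_j$ are i.i.d.\ with law $\mu.$
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to construct the process on $[0,1],$ since independent copies can then be concatenated.

For $y\geq0$ let $g_1(y)=\int_y^\infty m$ and $g_2(y)=\int_y^\infty g_1,$ and set both equal to zero for $y<0.$ Their transforms $G_k(w)=\int e^{wy}g_k(y)dy$ satisfy
\[
wG_1(w)=\int(e^{wz}-1)m(z)\,dz,\qquad w^2G_2(w)=\int(e^{wz}-1-wz)m(z)\,dz.
\]
We have $|g_k(y)|\leq Ce^{-y^{3/2}}.$ This bounds $G_k$ for $|w|\leq1,$ and the two identities bound it on the rest of $D(\theta_*).$ Lemma \ref{lem-dom}, applied to $g_k/C,$ gives $g_k*\kappa=h_k+r_k$ with $|h_k|\leq C\kappa$ and $\|r_k\|_1\leq C\epsilon(\theta_*).$

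Take $k=1$ for (a) and $k=2$ for (b). Let $\psi$ be the characteristic exponent of $\sigma W+J.$ For $t\in[0,1]$ let $q_t$ be the law with characteristic function
\begin{equation}\label{flow}
\hat q_t(u)=\exp\bigl(t\psi(u)+\varepsilon(2t-1)^+(iu)^kG_k(iu)\bigr).
\end{equation}
It is infinitely divisible, with Gaussian variance $t\sigma^2$ and L\'evy measure $t\nu+\varepsilon(2t-1)^+m\,dz.$ For $t\geq1/2$ these dominate $v$ and $\rho_1dz,$ so that $q_t=\kappa*\pi_t$ for a probability measure $\pi_t.$ The law $q_1$ is a translate of $\mu$ by $O(\varepsilon).$ This shift can be removed by a constant drift, so it suffices to match $q_1.$

Identifying $q_t$ with its positive density, put
\[
e_t=2\varepsilon\,\frac{h_k*\pi_t}{q_t}\quad\text{for }t>1/2,\qquad e_t=0\quad\text{for }t\leq1/2.
\]
Since $\pi_t$ is a positive measure, $|h_k|\leq C\kappa$ implies $|e_t|\leq C\varepsilon.$ Let $\mathcal L$ be the generator of $\sigma W+J.$ Differentiating \eqref{flow} in $t$ shows that for every Schwartz function $f$ and $t\neq1/2$
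\begin{equation}\label{fp}
\frac d{dt}\int f\,dq_t=\int(\mathcal Lf+e_tf^{(k)})\,dq_t+2\varepsilon1_{[t>1/2]}\int f^{(k)}(\xi)\,(r_k*\pi_t)(\xi)\,d\xi.
\end{equation}

(a) By Girsanov's theorem the equation $dX_t=e_t(X_{t-})dt+\sigma dW_t+dJ_t,$ $X_0=0,$ has a weak solution. The change of measure does not affect $J.$ By It\^o's formula, the laws $p_t$ of $X_t$ satisfy \eqref{fp} without the last term. Let $P_t$ be the semigroup of $\mathcal L.$ Solving the two linear equations for the characteristic functions, we find
\[
\int f\,d(q_t-p_t)=\int_{1/2}^t\int(P_{t-s}f)'\,\bigl[e_s\,d(q_s-p_s)+2\varepsilon(r_1*\pi_s)\,d\xi\bigr]\,ds
\]
for $t\geq1/2.$ The Gaussian component gives $\|(P_tf)'\|_\infty\leq\|f\|_\infty/(\sigma\sqrt t).$ Hence $d_*=\sup_{t\leq1}\|q_t-p_t\|_{TV},$ which is finite, satisfies $d_*\leq C\varepsilon(d_*+\epsilon(\theta_*)).$ For small $\varepsilon_0$ this yields $d_*\leq\epsilon(\theta_*).$

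(b) Now $r_2=0,$ and \eqref{fp} is the forward equation of the operator obtained from $\mathcal L$ on replacing $\sigma^2$ by $a_t(\xi)=\sigma^2+2e_t(\xi).$ For small $\varepsilon_0$ we have $a_t\geq\sigma^2/2.$ We use the following case of the superposition principle of \cite{rxz}. Suppose that the drift and diffusion coefficients are bounded and measurable, and that the jump measure is fixed, finite and has a finite first moment. Then every weakly continuous family of probability measures that solves the forward equation is the family of marginal laws of a solution $X$ to the martingale problem.

By Theorem II.2.42 in \cite{js}, such an $X$ is a semimartingale with characteristics $(0,\int a_t(X_{t-})dt,\nu(dz)dt).$ Its jump measure is therefore Poisson, and $X$ has the form \eqref{model} with $\sigma_t^2=a_t(X_{t-}).$ The law of $X_1$ is $q_1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nonid}]
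Put $b=\log^+(1/\rho).$ By Condition \ref{c-krein} and Fubini's theorem, \eqref{weight} holds for almost every $z_0>z_1.$ Choose such a $z_0$ in the given interval. By Lemma \ref{lem-outer}(iii), one of the functions $m_j$ does not vanish almost everywhere on that interval.

Let $\rho_0=\rho_1=\frac15e^{-b(z)-z^{3/2}}$ on $[z_0,\infty),$ so that $5\rho_1\leq\rho.$ By parts (i) and (ii) of the same lemma, a small multiple $m$ of $m_j$ satisfies the assumptions of Lemma \ref{lem-mimic} with $\theta_*=\infty.$ Apply that lemma to the L\'evy density $5\rho_1-\varepsilon m.$ Either part gives a process whose increments are i.i.d.\ and have the infinitely divisible law with triplet $(0,\sigma^2,5\rho_1dz).$ Add to it an independent L\'evy process with triplet $(\gamma,0,\nu-5\rho_1dz).$ For small $\varepsilon$ the sum has all the stated properties, with $\nu'=\nu-\varepsilon m\,dz.$
\end{proof}

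The last lemma relates the integrals in Lemma \ref{lem-pl} and in \eqref{Tn}.

\begin{lem}\label{lem-tail}
Let $Q$ be as in Condition \ref{c-tail} with $Q(z)/z\to\infty,$ and put $k(s)=\inf\{z\geq1:Q(z)\geq sz\}.$ Then $M_\nu(s)\leq(1+2\Lambda)e^{sk(2s)}$ for $\nu\in\mathcal N,$ and
\begin{equation}\label{dual}
\int_0^S\frac{ds}{k(s)}=\int_1^\infty\frac{\min\{Q(z),Sz\}}{z^3}\,dz.
\end{equation}
For $S=S_n$ this quantity lies between $T_n-1$ and $2(T_n-1),$ and $k(S_n)\leq z_n.$
\end{lem}

\begin{proof}
For $z>k(2s)$ we have $Q(z)\geq2sz.$ Hence
\[
\int_{(1,\infty)}e^{sz}\nu(dz)=e^s\nu((1,\infty))+s\int_1^\infty e^{sz}\nu((z,\infty))\,dz\leq\Lambda e^{sk(2s)}+\Lambda.
\]
Both sides of \eqref{dual} equal the integral of $z^{-2}$ over the set where $z\geq1,$ $0\leq s\leq S$ and $sz\leq Q(z).$ Finally, monotonicity of $Q(z)/z$ shows that $Q(z)\leq\min\{\ell_n,S_nz\}$ for $z<z_n,$ and $Q(z)\geq\max\{\ell_n,S_nz\}$ for $z>z_n.$ Thus $k(S_n)\leq z_n,$ and the integrals in \eqref{Tn} and \eqref{dual} agree over $[1,z_n].$ Over $(z_n,\infty)$ they equal $\ell_n/(2z_n^2)$ and $\ell_n/z_n^2.$
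\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If the integral in \eqref{test} converges, Theorem \ref{thm-nonid} applies. If it diverges, then $Q(z)/z\to\infty,$ and for large $z$
\[
\nu((z,\infty))\leq\int_z^\infty e^{-tQ(z)/z}dt\leq e^{-Q(z)}.
\]
After $Q$ is set equal to zero on a bounded initial interval, $\nu$ belongs to $\mathcal N$ for some $\Lambda.$ Lemma \ref{lem-tail} with $S\to\infty$ gives Condition \ref{c-carleman}, and Theorem \ref{thm-id} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-upper}]
Under \eqref{test} we have $Q(z)/z\to\infty$ and $T_n\to\infty.$ By Lemma \ref{lem-tail}, $T_n-1\leq S_n\leq\ell_n.$ In particular $\theta_n\geq1$ for large $n.$

\emph{The fit.} Let $0\leq\theta\leq4\theta_n=S_n/2.$ Then $\theta k(2\theta)\leq\ell_n/2,$ so \eqref{basic} gives $\Psi_\nu(\theta)\lesssim\ell_n^2\sqrt{\log n}.$ By \eqref{mom}, $\ex[e^{\theta Z_j}]\leq n^{1/4}$ for large $n.$ Put
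\[
R_n(\theta)=\frac1n\sum_{j=1}^n\bigl(e^{\theta Z_j}-\ex[e^{\theta Z_j}|\F_{j-1}]\bigr),
\]
using regular conditional distributions. Both $R_n(\theta)$ and $R_n'(\theta)$ are averages of martingale differences, and $|z|e^{\theta z}\leq1+e^{(\theta+1)z}$ for $\theta\geq1.$ Since $2(\theta_n+1)\leq4\theta_n,$ we obtain
\[
\ex\Bigl[\sup_{1\leq\theta\leq\theta_n}|R_n(\theta)|\Bigr]\leq\ex|R_n(1)|+\int_1^{\theta_n}\ex|R_n'(\theta)|\,d\theta\lesssim\ell_nn^{-3/8}.
\]
On the other hand, \eqref{mom} and \eqref{basic} give $\ex[e^{\theta Z_j}|\F_{j-1}]\geq e^{-\Lambda}(\log n)^{-\Gamma}$ for $\theta\leq\theta_n.$ By Markov's inequality there is an event $\mathcal E_n$ of probability at least $1-n^{-1/4}$ on which $\sup|R_n|$ is less than half this lower bound. On $\mathcal E_n,$ \eqref{mom} shows that the true measure $\nu$ gives \eqref{mindist} a value of at most $1+\Gamma+\Sigma^2/2.$ So $G=\Psi_{\hat\nu}-\Psi_\nu$ satisfies $|G(\theta)|\leq C\theta^2$ on $[1,\theta_n].$

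By \eqref{basic} and Lemma \ref{lem-tail}, $|G(w)|\leq C|1+w|^2e^{sk(2s)}$ for $s=\Re w\geq0.$ In particular $G$ is bounded on $[0,1].$ On $\mathcal E_n$ we can thus apply Lemma \ref{lem-pl} to $G(w)/(C(1+w)^2),$ with $S=\theta_n$ and $y(s)=k(2s).$ Since $k$ is nondecreasing,
\[
I=\frac12\int_0^{S_n/4}\frac{ds}{k(s)}\geq\frac{T_n-1}8\geq\frac{T_n}{16}.
\]
Our choice of $U$ gives $3U<I/C_0$ and $2UC_0/I\leq x/2.$ Therefore, on $\mathcal E_n,$
\begin{equation}\label{Gbound}
|G(s+iu)|\lesssim U^2e^{xs/2},\qquad0\leq s\leq xU,\ |u|\leq2U.
\end{equation}

\emph{The error due to the fit.} Let $\bar\rho(x)$ be defined by \eqref{est} with $\nu$ in place of $\hat\nu.$ Put $\Phi(w)=(2\pi)^{-1}\int\varphi(z)e^{-wz}dz.$ By Fourier inversion,
\[
\hat\rho(x)-\bar\rho(x)=\int_\R\Phi(iu)G(iu)\,du.
\]
Write $K(t)$ as an integral of $e^{ivt}$ over $|v|\leq1,$ and evaluate the Gaussian integral in $z.$ This shows that the entire function $\Phi$ satisfies
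\[
|\Phi(s+iu)|\lesssim\sqrt U\exp\Bigl(-xs+\frac{s^2-((|u|-U)^+)^2}{4U}\Bigr).
\]
Replace the segment $[-2iU,2iU]$ by the other three sides of the rectangle in \eqref{Gbound}. On the side $s=xU$ we have $|\Phi G|\lesssim U^{5/2}e^{-x^2U/4}.$ On the horizontal sides $|\Phi G|\lesssim U^{5/2}e^{-U/4}.$ The part $|u|>2U$ of the imaginary axis contributes $O(e^{-cU}),$ because $|G(iu)|\lesssim1+u^2.$ Hence $|\hat\rho(x)-\bar\rho(x)|\lesssim e^{-cU}$ on $\mathcal E_n.$

\emph{The bias.} Outside $\mathcal U,$ the function $\varphi$ and its first two derivatives are $O(e^{-cU}).$ So $\bar\rho(x)=\int_{\mathcal U}\varphi\rho+O(e^{-cU}).$ We have $\int K(t)t^jdt=1_{[j=0]}$ for all $j\geq0.$ Expanding the exponential, we get for every $N$
\[
\int\varphi(z)(z-x)^jdz=U^{-j}\int K(t)t^je^{-t^2/U}dt=1_{[j=0]}+O(U^{-N}).
\]
The same holds for the integral over $\mathcal U.$ Moreover $\int|\varphi(z)||z-x|^\beta dz\lesssim U^{-\beta}.$ A Taylor expansion of $\rho$ at $x$ now gives $|\bar\rho(x)-\rho(x)|\lesssim U^{-\beta}.$

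Finally, $\hat\nu\in\mathcal N$ implies that $|\hat\rho(x)|\lesssim U^3\lesssim\ell_n^3$ always. The mean square error is therefore at most of order $U^{-2\beta}+\ell_n^6n^{-1/4}\lesssim T_n^{-2\beta}.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
We construct two models in $\mathcal T$ whose L\'evy densities differ by $cT_n^{-\beta}$ at $x,$ and whose samples are asymptotically indistinguishable.

Fix $z_0>0$ to the left of $\mathcal U,$ and put $Q=0$ on $[z_0,1).$ Let $\rho_1(z)=c_2e^{-Q(z)-z^{3/2}}$ for $z\geq z_0,$ and let $\rho_0$ be the restriction of $\rho_1$ to $[z_0,1).$ Since $Q$ is nondecreasing, we can choose $c_2\leq1$ so small that every L\'evy density below $5\rho_1$ belongs to $\mathcal N,$ and that $4\rho_1$ has H\"older norm at most $L/2$ on $\mathcal U.$

Let $\bar z_n,\bar S_n$ and $\bar T_n$ be the quantities that correspond to $\bar Q(z)=Q(z)+z^{3/2}.$ Then $\bar T_n\leq T_n+2$ and $\bar S_n\geq\ell_n^{1/3}.$ Put $\theta_*=3\bar S_n/z_0,$ which tends to infinity. On the interval $[z_0\bar z_n,\bar z_n),$ whose length is at least $1-z_0,$ we have $\theta_*z\geq3\ell_n$ and $\rho_1\geq c_2e^{-\ell_n}.$ Hence
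\begin{equation}\label{small}
\epsilon(\theta_*)\leq\exp(-c(\log n)^2).
\end{equation}

Let $b(z)=\min\{Q(z),\theta_*z\}.$ It vanishes on $(z_0,1),$ and Lemma \ref{lem-tail} applied to $\bar Q$ gives
\[
\int_1^\infty\frac{b(z)}{z^3}\,dz\leq\frac3{z_0}\int_1^\infty\frac{\min\{\bar Q(z),\bar S_nz\}}{z^3}\,dz\lesssim T_n.
\]
By parts (iii) and (iv) of Lemma \ref{lem-outer}, one of the functions $m_j$ satisfies $|m_j(x)|\geq c.$ By (iv) and interpolation between integer orders, its H\"older norm of order $\beta$ on $\mathcal U$ is $O(T_n^\beta).$ Define
\[
m(z)=c_3\,m_j(z)1_{[Q(z)\leq\theta_*z]}.
\]
The indicator equals one on $\mathcal U.$ Where it equals one we have $b=Q,$ so $|m|\leq\rho_1$ for a small constant $c_3.$ Where it vanishes we have $|m_j(z)|\leq Ce^{-\theta_*z-z^{3/2}}.$ The discarded part therefore changes $\int e^{wz}m_j(z)dz$ by at most a constant on $D(\theta_*).$ By Lemma \ref{lem-outer}(ii), $m$ satisfies the assumptions of Lemma \ref{lem-mimic} if $c_3$ is small enough, independently of $n.$

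Take $\sigma=\Sigma$ and $\varepsilon=c_4T_n^{-\beta}.$ The first model is the process of Lemma \ref{lem-mimic}(a) with L\'evy density $4\rho_1.$ The second is the L\'evy process with triplet $(0,\Sigma^2,(4\rho_1+\varepsilon m)dz).$ For small $c_4$ both belong to $\mathcal T,$ and their L\'evy densities differ at $x$ by at least $cT_n^{-\beta}.$ In both models the increments are i.i.d. By \eqref{small}, the total variation distance between the two laws of $(Z_1,\ldots,Z_n)$ is at most $n\exp(-c(\log n)^2),$ which tends to zero. The theorem follows from the two-point bound, Theorem 2.2 in \cite{tsyb}.
\end{proof}

\end{document}
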